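\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A closed-form ground state with uniform error bound for the
Tavis-Cummings crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest state of each excitation manifold of the Tavis-Cummings model
describes the crossover from a polariton condensate to a quantum-correlated
phase. Its photon statistics has mostly been studied numerically or with
uncontrolled trial states. We give a closed-form state whose infidelity is at
most $C/(|n-N|+N\min\{1,|\Delta-2|^{3/2}\})$ for every number of emitters $N$,
manifold $n$ and detuning $\Delta$, with $C$ an absolute constant. We solve
separately the critical window that this bound leaves open. This determines
every large-$N$ limit of the photon distribution at fixed detuning, together
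with all moments and the entanglement entropy. At fixed density,
super-Poissonian light occurs in the limit exactly when
$\Delta>\frac43(\frac32)^{1/4}$, well below the critical value $\Delta=2$. For
$\Delta>2$ the Fano factor drops by exactly one at saturation. At the critical
point it grows as $N^{1/3}$ and the entropy as $\frac13\ln N$. At every finite
size we prove $g^{(2)}(0)<2$, and sub-Poissonian statistics up to half filling.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement between light and matter is a basic resource of cavity-based
quantum devices. The simplest setting in which it becomes collective is a set
of identical two-level emitters sharing one mode~\cite{Dicke,TC}. This system
has been realised with superconducting qubits~\cite{Fink}, and its highly
excited manifolds remain under study~\cite{Peltola}.

Eastham and Littlewood~\cite{EL} described the polariton condensate of this
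model with a product state. When the detuning exceeds twice the coupling, the
chemical potential jumps at the density that saturates the emitters. The
associated transition also appears in Refs.~\cite{Duncan,Kloc}. A product
state carries no entanglement, and several works go beyond it. Bu\v{z}ek,
Orszag and Ro\v{s}ko~\cite{Buzek} found strongly sub-Poissonian light at large
excitation number. Casta\~nos et al.~\cite{Cast1,Cast2} projected the product
state onto one manifold, and found numerically a fidelity close to one away
from the transitions. Semiclassical treatments of the spectrum are given in
Refs.~\cite{Scharf,Keeling,Babelon}.

Restrepo Cuartas and Vinck-Posada~\cite{RV} followed the whole crossover by
numerical diagonalisation. At detuning $\Delta=3$ they saw the light turn
super-Poissonian at excitation density $\rho_{\rm ex}=0.05703$, and turn
sub-Poissonian abruptly at $\rho_{\rm ex}=1/2$. At high density it stayed
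strongly sub-Poissonian although $g^{(2)}(0)\to1$. They also proposed a
universal scaling law for the population inversion.

In this article we replace these observations by theorems covering all
detunings and densities. The main result, Theorem~\ref{th:main}, is an explicit
state with an error bound uniform in all three parameters of the model. We know
of no earlier bound of this kind. The projected state of Ref.~\cite{Cast2}
cannot satisfy one, because its fidelity does not tend to one
(Corollary~\ref{cor:proj}). The Gaussian and negative binomial limits that we
deduce are the ones suggested by formal harmonic and Holstein-Primakoff
expansions; here they are proved, with their full ranges of validity. No
simulations are used.

Section 2 sets up the model and the trial state. Section 3 states and proves
the results, and Section 4 concludes.

\section{Theoretical model}

The Hamiltonian is
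\begin{equation}
H=\omega_c a^\dagger a+\omega_aJ_z+\frac{g}{\sqrt N}(a^\dagger J_-+aJ_+),
\end{equation}
with total spin $N/2$. We set $g=1$ and $\Delta=\omega_c-\omega_a$. The letter
$C$ denotes positive constants that may change from line to line. They are
absolute in Section~\ref{sec:main}.

\subsection{Dicke states of one manifold}

Fix the conserved number $n=a^\dagger a+J_z+N/2\ge1$. As in Ref.~\cite{RV}, the
excitation density is $\rho_{\rm ex}=n/N-1/2$. Put
\[
L=\min(n,N),\qquad \ell=L+1,\qquad d=|n-N|,\qquad \kappa=\Delta\sqrt N .
\]
For $j=0,\dots,L$, let $\ket j$ be $(-1)^j$ times the state with
$k=j+\max(0,n-N)$ photons and $L-j$ excited emitters. Up to an additive
constant, $\sqrt N H$ acts on the manifold as
\begin{equation}\label{eq:h}
(h\psi)_j=\kappa j\psi_j-b_j\psi_{j+1}-b_{j-1}\psi_{j-1},\qquad
b_j=\sqrt{(j+1)(j+1+d)(L-j)} .
\end{equation}
The eigenvalues $E_0<E_1<\dots$ are simple, and the normalised ground state
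$\psi$ has positive entries. The numbers $p_j=\psi_j^2$ are both the photon
distribution and the spectrum of the reduced state of the light. The
entanglement entropy is therefore $S=-\sum p_j\ln p_j$. The Fano factor is
$F=\operatorname{Var}k/\braket k$, and $g^{(2)}(0)=1+(F-1)/\braket k$.

We use the ground-state representation of a Jacobi matrix~\cite{FSW}. Take
$B_0,\dots,B_{L-1}>0$ and $D_1,\dots,D_L>0$ with $B_jD_{j+1}=b_j^2$, and set
$B_L=D_0=0$. Define $\varphi>0$ and $W$ by
\begin{equation}\label{eq:fact}
\varphi_{j+1}^2/\varphi_j^2=B_j/D_{j+1},\qquad W_j=\kappa j-B_j-D_j .
\end{equation}
Then $(h\varphi)_j=W_j\varphi_j$. For any real $f$, summation by parts gives
\begin{equation}\label{eq:form}
\braket{\varphi f,h\,\varphi f}
=\sum_jB_j\varphi_j^2(f_{j+1}-f_j)^2+\sum_jW_j\varphi_j^2f_j^2 .
\end{equation}
For $f=\psi/\varphi$, summing the eigenvalue equation gives
\begin{equation}\label{eq:flux}
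B_i\varphi_i^2(f_{i+1}-f_i)=\sum_{j\le i}(W_j-E_0)\varphi_j^2f_j,
\qquad 0\le i\le L,
\end{equation}
where the left side is zero for $i=L$. Two useful choices, for $z>0$, are
\begin{align}
B_j&=(L-j)(j+1+d)/z, & D_j&=zj, \label{eq:I}\\
B_j&=(L-j)/z, & D_j&=zj(j+d). \label{eq:II}
\end{align}
Choice \eqref{eq:II} gives
$\varphi_j\propto z^{-j}[j!(j+d)!(L-j)!]^{-1/2}$, the projected coherent state
of Ref.~\cite{Cast2}.

\subsection{A correlated trial state}

Let $u\ge v>0$ and $w\ge0$ solve
\begin{equation}\label{eq:uvw}
u+v-w=\kappa,\qquad w(u-v)=d,\qquad v(u+w)=\ell .
\end{equation}
The solution exists and is unique. For $d\ge1$ we have
$u,v=(\kappa+w\pm d/w)/2$. Here $v$ increases with $w$, and on the range $v>0$
differentiation shows that $v(u+w)$ increases from $0$ to $\infty$. For $d=0$
and $\kappa\ge2\sqrt\ell$, we have $w=0$ and $u,v$ are the roots of
$x^2-\kappa x+\ell$. For $d=0$ and $\kappa<2\sqrt\ell$, we have $u=v$ and
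$u(3u-\kappa)=\ell$.

The products
\[
X=vw,\qquad Y=uw=X+d,\qquad M=uv=\ell-X
\]
are the mean-field values of $j$, $j+d$ and $\ell-j$. Define
\begin{equation}
\Sigma=u+v+w,\quad \Omega=\sqrt{\Sigma^2-4uv},\quad
\lambda=\frac{\Sigma+\Omega}{2},\quad c=w(\lambda-v).
\end{equation}
Our trial state is the unit vector
\begin{equation}\label{eq:state}
\boxed{\;\phi_j\propto
\frac{\Gamma(j+1+c)\,\lambda^{-j}}{\sqrt{j!\,(j+d)!\,(L-j)!}}\;}
\end{equation}
It is a projected coherent state multiplied by one Gamma function.

We record some elementary relations. First,
\begin{gather}
\Omega^2=(u-v)^2+w(w+2u+2v)=(u-v+w)^2+4vw=(v+w-u)^2+4uw,\label{eq:Om}\\
\lambda-uv/\lambda=\Omega,\qquad(\lambda-u)(\lambda-v)=w\lambda .
\end{gather}
Hence $u-v+w\le\Omega\le\lambda$ and $u+w\le\lambda\le\Sigma$, and so
\begin{equation}\label{eq:wl}
w\lambda\le\Omega^2-(u-v)^2\le4w\lambda,\qquad
\lambda^2\ge u(v+w)=\ell+d>N .
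\end{equation}
Put
\[
A=w\lambda,\qquad\alpha=w\Omega,\qquad\theta=\lambda/\Omega\ge1,\qquad
\eta=\lambda/\Omega^3 .
\]
Then, for $\Omega>0$,
\begin{gather}
X+c=A=\alpha\theta,\qquad c\ge d,\qquad c(c-d)=w^3\lambda,\qquad
2c-d\ge\alpha,\label{eq:c}\\
d\le\alpha\le1/\eta,\qquad
\alpha^3\eta\le\alpha^2-d^2\le4\alpha^3\eta .\label{eq:alpha}
\end{gather}

The state \eqref{eq:state} has the form \eqref{eq:fact} with
$B_j=\mathcal B(j+1)$ and $D_j=\mathcal D(j)$, where
\[
\mathcal B(x)=\frac{(\ell-x)(x+c)}{\lambda},\qquad
\mathcal D(x)=\frac{\lambda x(x+d)}{x+c}.
\]
When $w=0$ we have $c=d=X=0$, and common factors of $x$ are cancelled here and
below. With $e=\kappa X-2uvw$,
\begin{equation}\label{eq:cubic}
\kappa x-\mathcal B(x)-\mathcal D(x)=e+\frac{(x-X)^3}{\lambda(x+c)} .
\end{equation}
Indeed, both sides have the same $x^2$ term and, by \eqref{eq:c}, the same pole.
They also agree to first order at $X$, since
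$\mathcal B(X)=\mathcal D(X)=uvw$, $\mathcal B'(X)=uv/\lambda-w$ and
$\mathcal D'(X)=\lambda-w$. For $w=0$ the identity is immediate.

Using $\mathcal B(j+1)-\mathcal B(j)=(\ell-c-2j-1)/\lambda$, we obtain the exact
residual
\begin{equation}\label{eq:res}
((h-E_*)\phi)_j=\frac1\lambda
\left[\frac{(j-X)^3}{j+c}+2(j-X)+1\right]\phi_j,\qquad
E_*=e-\frac\kappa2+\frac\Omega2 .
\end{equation}
The bracket has no quadratic term at $j=X$. This is the purpose of the Gamma
function.

\subsection{Schr\"odinger form of the manifold}

Each manifold is equivalent to a quasi-exactly solvable Schr\"odinger
problem~\cite{QES}. We need the following version. The map
$\ket j\mapsto y^j[j!(j+d)!(L-j)!]^{-1/2}$ turns $h$ into
\[
-y\partial_y^2+(y^2+\kappa y-d-1)\partial_y-Ly
\]
on polynomials of degree at most $L$. Multiplying these polynomials by
$y^{d/2}e^{-y^2/4-\kappa y/2}$ turns it into
\[
-\partial_yy\partial_y+\frac{(y^2+\kappa y-d)^2}{4y}-\ell y-\frac\kappa2
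\]
on $L^2(0,\infty)$. By \eqref{eq:uvw} this operator equals $K+e-\kappa/2$, where
\begin{equation}\label{eq:K}
K=-\partial_yy\partial_y+\frac{(y-w)^2\omega(y)^2}{4y},\qquad
\omega(y)^2=y^2+2(u+v)y+(u-v)^2 .
\end{equation}
Note that $\omega(w)=\Omega$. Each $E_i-e+\kappa/2$ is thus an eigenvalue of
$K$, with an eigenfunction that is $O(y^{d/2})$ at the origin and decays rapidly.

\section{Results}

\subsection{Accuracy of the trial state}\label{sec:main}

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for all $N,n\ge1$ and all real
$\Delta$,
\begin{equation}
1-\braket{\phi,\psi}^2\le\frac CG,\qquad
G=|n-N|+N\min\{1,|\Delta-2|^{3/2}\}.
\end{equation}
\end{theorem}

The bound tends to zero unless both $n-N=O(1)$ and $\Delta-2=O(N^{-2/3})$. That
window is treated in Theorem~\ref{th:tip}. The proof compares the residual
\eqref{eq:res} with the distance to the excited states, in three lemmas.

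\begin{lemma}\label{lem:eta}
$G\le C(1+\Omega^3/\lambda)$. In particular, $\eta\le C/G$ once $G$ is large.
\end{lemma}

\begin{proof}
By \eqref{eq:wl}, $\Omega^3/\lambda\ge w\Omega\ge d$. If $\Omega\ge\lambda/10$,
then $\Omega^3/\lambda\ge N/1000$ and we are done.

Suppose $\Omega<\lambda/10$. Since $\lambda-v=(u-v+w+\Omega)/2\le\Omega$, we
have $v>0.9\lambda$. This gives $\kappa>0$ and, as $v^2\le\ell\le N+1$, also
$\lambda\le2\sqrt N$. Now $\kappa^2=\Omega^2+4(M-X-Y)$, and $N+1$ equals $M+X$
or $M+Y$. By \eqref{eq:Om}, $X\le Y\le\Omega^2/4$. Hence
$|\kappa^2-4(N+1)|\le2\Omega^2$, which gives $N|\Delta-2|\le\Omega^2+2$.
Therefore
\[
N|\Delta-2|^{3/2}\le C(\Omega^3+1)/\sqrt N\le C(\Omega^3/\lambda+1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gap}
If $G$ exceeds an absolute constant, then $E_1-E_*\ge\Omega/2$.
\end{lemma}

\begin{proof}
Let $\omega_0=0.8\Omega$, and let $K_0$ be \eqref{eq:K} with $\omega(y)$
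replaced by $\omega_0$. In the variable $\sqrt y$ this is a radial harmonic
oscillator. Its eigenfunctions are
$\Phi_i=y^{\omega_0w/2}e^{-\omega_0y/2}L_i^{(\omega_0w)}(\omega_0y)$, with
eigenvalues $\omega_0(i+\frac12)$. Its quadratic form therefore satisfies
$K_0[\Psi]\ge1.2\,\Omega\|\Psi\|^2$ for $\Psi\perp\Phi_0$.

Let $\mathcal V$ be the span of the two eigenfunctions of $K$ that correspond
to $E_0$ and $E_1$. On it, $K[\Psi]\le(E_1-e+\kappa/2)\|\Psi\|^2$. It suffices
to find a unit vector $\Psi\in\mathcal V$ with $K[\Psi]\ge\Omega$.

If $u-v\ge\omega_0$, then $\omega(y)\ge\omega_0$ everywhere, and any unit
$\Psi\in\mathcal V$ orthogonal to $\Phi_0$ works.

Otherwise \eqref{eq:wl} gives $0.36\,\Omega^2\le4w\lambda$, so
\[
1/w\le12\eta\Omega,\qquad\alpha\ge1/(12\eta).
\]
Take fixed smooth functions $\vartheta_1,\vartheta_2$ of $y/w$ with
$\vartheta_1^2+\vartheta_2^2=1$, supported in $y\le0.9w$ and $y\ge0.8w$
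respectively. Choose a unit $\Psi\in\mathcal V$ with
$\vartheta_2\Psi\perp\Phi_0$. The localisation formula~\cite{CFKS} reads
\[
K[\Psi]=K[\vartheta_1\Psi]+K[\vartheta_2\Psi]
-\int y(\vartheta_1'^2+\vartheta_2'^2)\Psi^2\,dy ,
\]
and the integral is at most $C/w\le C\eta\Omega$. For $y\ge0.8w$ we have
$\omega(y)\ge\omega_0$, so
$K[\vartheta_2\Psi]\ge1.2\,\Omega\|\vartheta_2\Psi\|^2$.

For $y\le0.9w$ we have $\omega(y)^2/y\ge(\Omega^2-w^2)/w$, so the potential is
at least $w(\Omega^2-w^2)/400$. If $w\le\Omega/2$, then
$w(\Omega^2-w^2)\ge\frac34\alpha\Omega$. If $w>\Omega/2$, then $u<w$ because
$4uw\le\Omega^2$, and
\[
w(\Omega^2-w^2)\ge\Omega w(u+v)\ge\Omega(\ell+d)\ge\Omega G/2 .
\]
By Lemma~\ref{lem:eta}, in both cases the potential exceeds $1.2\,\Omega$ on the
support of $\vartheta_1$ once $G$ is large. Hence
$K[\Psi]\ge(1.2-C\eta)\Omega\ge\Omega$.
\end{proof}

\begin{lemma}\label{lem:res}
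If $\eta\le1/8$, then $\|(h-E_*)\phi\|^2\le C\eta\,\Omega^2$.
\end{lemma}

\begin{proof}
Let $\pi_j=\phi_j^2$. Since $\eta\Omega^2\lambda^2=\theta^4/\eta$, we must show
that the bracket in \eqref{eq:res} has mean square at most $C\theta^4/\eta$
under $\pi$. We have $\pi_j/\pi_{j-1}=r(j)$, where for $0<x<\ell$
\begin{gather}
r(x)=\frac{(\ell-x)(x+c)^2}{\lambda^2x(x+d)},\label{eq:r}\\
-(\ln r)'(x)=\frac1{\ell-x}+\frac c{x(x+c)}+\frac{c-d}{(x+d)(x+c)} .
\label{eq:dr}
\end{gather}
If $w>0$, then $r(X)=1$, and \eqref{eq:dr} is at least $\alpha/(x+c)^2$ by
\eqref{eq:c}. Integrating from $X$ gives
\begin{equation}\label{eq:drift}
\operatorname{sgn}(X-x)\ln r(x)\ge\frac{|x-X|}{\theta(x+c)} .
\end{equation}
This also holds for $w=0$, where $r\le v/u=1-1/\theta$.

\emph{Regular part.} Let $R=\theta\sqrt{1+\alpha}\ge1$. For $|x-X|\ge R$, the
right side of \eqref{eq:drift} is at least $R/[\theta(A+R)]\ge1/(2R)$. The tails
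of $\pi$ therefore decay geometrically at this rate, and
$\sum\pi_j|j-X|^m\le CR^m$ for $m\le6$. The terms $2(j-X)+1$ contribute at most
$CR^2$. Where $j+c\ge A/2$ we have $|j-X|\le j+c$, so the cubic term contributes
at most
\[
C\min\{R^4,R^6/A^2\}\le C\theta^4(1+\alpha).
\]
Both bounds are at most $C\theta^4/\eta$ by \eqref{eq:alpha}.

\emph{Singular part.} The region $j+c<A/2$ occurs only for $w>0$. There
$|j-X|\le A$, so its contribution is at most
\[
Z=A^6\sum_{j+c<A/2}\frac{\pi_j}{(j+c)^2}.
\]
If $d=0$, \eqref{eq:alpha} gives $\alpha\ge1/(4\eta)\ge2$, and
$c\ge\alpha/2$. If $d\ge1$, it gives $\alpha^2-1\ge\alpha^3\eta$, and $c\ge d$.
In both cases
\[
c\ge1,\qquad\alpha-1\ge\eta/2 .
\]
Thus $Z\le C$ if $A<16$, and we may assume $A\ge16$.

Put $\tau_j=(j+1+c)/A$ and $\gamma(\tau)=\tau e^{-\tau}$. For $x\le X$,
\eqref{eq:drift} reads $\ln r(x)\ge\alpha/(x+c)-\alpha/A$. Comparing the sum
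with an integral, we get
\[
\pi_j\le\pi_i\,[\gamma(\tau_j)/\gamma(\tau_i)]^\alpha\qquad(j\le i\le X).
\]
At least $A/8$ indices $i$ have $\tau_i\in[\frac34,1]$, so one of them has
$\pi_i\le8/A$. In the sum $Z$ we have $1/A\le\tau_j\le\frac35$ and
$j+c\ge A\tau_j/2$. With $\beta=\gamma(\frac35)/\gamma(\frac34)<1$, this yields
\[
Z\le32A^4\cdot\frac1A\sum_{\tau_j\le3/5}\tau_j^{-2}
\min\{3\tau_j,\beta\}^\alpha .
\]
For $\alpha\ge2$ this is at most
$C\theta^4\alpha^4\beta^{\alpha-2}\le C\theta^4$. For $1<\alpha<2$ it is at most
\[
C\theta^4\int_0^1\tau^{\alpha-2}d\tau=\frac{C\theta^4}{\alpha-1}
\le\frac{C\theta^4}{\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For bounded $G$ the claim holds by enlarging $C$. For large $G$, expand $\phi$
in eigenvectors of $h$. Lemmas \ref{lem:gap} and \ref{lem:res} give
\[
\tfrac14\Omega^2\left(1-\braket{\phi,\psi}^2\right)
\le\|(h-E_*)\phi\|^2\le C\eta\,\Omega^2 ,
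\]
and Lemma~\ref{lem:eta} completes the proof.
\end{proof}

\subsection{Second-order correlations at finite size}

High fidelity does not by itself control moments or entropies. The missing
ingredient is log-concavity. For convex potentials this property goes back to
Brascamp and Lieb~\cite{BL}, and discrete versions are proved in
Ref.~\cite{BBA}. For the matrix \eqref{eq:h} we obtain explicit two-sided bounds.

\begin{theorem}\label{th:lc}
For all $N$, $n$, $\Delta$ and $1\le i\le L-1$,
\begin{equation}\label{eq:lc}
\Big(1+\frac1{L-i}\Big)\frac{1+\frac1i}{1+\frac1{i+d}}
<\frac{p_i^2}{p_{i-1}p_{i+1}}
<\Big(1+\frac1{L-i}\Big)\Big(1+\frac1i\Big)\Big(1+\frac1{i+d}\Big).
\end{equation}
In particular, $p$ is log-concave. Moreover, $g^{(2)}(0)<2$ always, and $F<1$
whenever $n\le N/2+1$.
\end{theorem}

\begin{proof}
Use choice \eqref{eq:I}, for which $W$ is strictly convex. Pick $z$ so that
$f=\psi/\varphi$ has $f_i=f_{i-1}$. By \eqref{eq:flux}, the sum of
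$(W_j-E_0)\varphi_j^2f_j$ vanishes over $j<i$ and also over $j\ge i$. Each of
these ranges thus contains a point with $W_j\le E_0$. By convexity,
$W_{i-1}\le E_0$ and $W_i\le E_0$. If $W_i=E_0$, then $W_j>E_0$ for all $j>i$,
and the second sum could not vanish. So $W_i<E_0$, and \eqref{eq:flux} gives
$f_{i+1}<f_i$. Hence $f_{i-1}f_{i+1}<f_i^2$, which is the lower bound.

For choice \eqref{eq:II}, $W$ is strictly concave. The same argument with all
inequalities reversed gives the upper bound.

The tails $T_m=\Pr(k\ge m)$ of a log-concave law are log-concave, and $T_0=1$.
Hence $T_{m+m'}\le T_mT_{m'}$, with strict inequality for $m=m'=n$. Summing over
$m,m'\ge1$ gives $\braket{k(k-1)}<2\braket k^2$.

If $n\le N/2+1$, then $k=j$, and $L-i\le i+d$ for all $i\ge1$. By
\eqref{eq:lc}, $t_k=(k+1)p_{k+1}/p_k$ is strictly decreasing, with $t_n=0$. Its
covariance with $k$ is therefore negative. That covariance equals
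$\braket{k(k-1)}-\braket k^2$, so $F<1$.
\end{proof}

We shall use the following standard consequence of log-concavity.

\begin{lemma}\label{lem:up}
Let $j$ have log-concave laws $p^{(N)}$ on the integers. Suppose that
$\sigma_N\to\infty$ and that $(j-x_N)/\sigma_N$ converges in distribution to a
density $\varrho$ with at most one discontinuity. Then all its moments
converge, and $S-\ln\sigma_N\to-\int\varrho\ln\varrho$. If instead $j$ itself
converges in distribution, then its moments and its entropy converge.
\end{lemma}

\begin{proof}
Let $\varrho_N(x)=\sigma_Np^{(N)}_{\lfloor x_N+\sigma_Nx\rfloor}$. Pass to a
subsequence on which the modes converge in $[-\infty,\infty]$. Away from their
limit $\varrho_N$ is monotone, so it lies between its averages over adjacent
intervals. Hence $\varrho_N\to\varrho$ almost everywhere.

A concave sequence lies below the extension of each of its chords. Applying
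this to $\ln\varrho_N$, with chords between finitely many points of
convergence, gives $\varrho_N(x)\le Ce^{-|x|/C}$ for large $N$. Dominated
convergence then applies. The unscaled case uses the same chord bound.
\end{proof}

\subsection{Statistical moments and entanglement}

\begin{theorem}\label{th:lim}
Fix $\Delta$ and let $N\to\infty$.
\begin{enumerate}
\item[(a)] Suppose $n\to\infty$, and either $d\to\infty$ or $\Delta<2$. Then
$\sigma^2=uvw/\Omega\to\infty$, and $(j-X)/\sigma$ converges to a standard
Gaussian with all its moments. Moreover,
\[
S=\tfrac12\ln(2\pi\mathrm e\,\sigma^2)+o(1),\qquad
F\sim\begin{cases}u/\Omega,&n\le N,\\ v/\Omega,&n>N.\end{cases}
\]
\item[(b)] Suppose $\Delta>2$ and $d$ is fixed. Let
$\zeta_\pm=(\Delta\pm\sqrt{\Delta^2-4})/2$ and $q=\zeta_-^2$. Then
\[
p_j\to\binom{j+d}{d}(1-q)^{d+1}q^j ,
\]
with convergence of all moments and of $S$.
\end{enumerate}
\end{theorem}

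\begin{proof}
In both cases $G\to\infty$. By Theorem~\ref{th:main}, the total variation
distance between $p$ and $\pi=\phi^2$ tends to zero. By Theorem~\ref{th:lc} and
Lemma~\ref{lem:up}, it is enough to find the limit law of $\pi$.

(a) We may assume that $d$ is constant or that $d\to\infty$. We first show that
$\alpha$, $M$ and $X$ diverge.

If $d\to\infty$, then $\alpha\ge d$ diverges. If $d$ is constant, then
$\Delta<2$. From $\Sigma^2\ge4v(u+w)$ we get $w\ge\sqrt\ell-\kappa/2\to\infty$,
and $\alpha\ge w^2$.

Suppose $M$ stays bounded along a subsequence. Then $X=\ell-M\to\infty$ and
$u/w=M/X\to0$, so $\kappa^2\sim w^2=XY/M$. Since $Y>N-M$, this forces
$\kappa^2/N\to\infty$, which is false.

Suppose $X$ stays bounded along a subsequence. For constant $d$ this gives
$w^2=XY/M\to0$, which we have excluded. For $d\to\infty$, both $w/u=X/M$ and
$v/u=X/Y$ tend to zero, so $\kappa^2\sim u^2=YM/X$. As $Y$ and $M$ diverge and
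$Y+M>N$, again $\kappa^2/N\to\infty$.

At $x=X$, expression \eqref{eq:dr} equals
\[
\frac1M+\frac1X+\frac1Y-\frac2A=\frac\Omega{uvw}=\frac1{\sigma^2}.
\]
Thus $\sigma\to\infty$. Also $\sigma^2\le M$ by \eqref{eq:dr}, and
\[
\frac{\sigma^2}{X^2}=\frac u{vw\Omega}\le\frac{v+\Omega}{vw\Omega}
=\frac1\alpha+\frac1X\to0 .
\]
Each of the three nonnegative terms of \eqref{eq:dr} therefore changes by a
factor $1+o(1)$ on any range $x-X=O(\sigma)$. On such a range
$\ln r(x)=-(1+o(1))(x-X)/\sigma^2$, and so
\[
\pi_j/\pi_{\lfloor X\rfloor}=\exp[-(j-X)^2/2\sigma^2+o(1)] .
\]
Since $r$ is decreasing, the tails are uniformly exponential on the scale
$\sigma$, and the Gaussian limit follows. Finally, $\braket k\sim X$ for
$n\le N$ and $\braket k\sim Y$ for $n>N$, which gives $F$.

(b) Here $(u-v)^2=(\kappa+w)^2-4uv\ge\kappa^2-4\ell$, which is of order $N$. So
$w=d/(u-v)=O(N^{-1/2})$ and $uv=N+O(1)$. It follows that $u/\sqrt N$ and
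$\lambda/\sqrt N$ tend to $\zeta_+$, and that $c-d=w(\lambda-u)\to0$. By
\eqref{eq:r}, $r(j)\to q(j+d)/j$ for each $j\ge1$. As $r$ is decreasing and
$q<1$, $\pi$ converges to the stated law.
\end{proof}

Part (b) resolves the jump seen in Ref.~\cite{RV} one manifold at a time:
\begin{equation}\label{eq:Fwin}
F\to\frac1{1-q}\quad(n=N-d),\qquad
F\to\frac{(d+1)\,q}{(1-q)(d+q)}\quad(n=N+d).
\end{equation}
For $n=N-d$ we also get $g^{(2)}(0)\to1+1/(d+1)$, so the bound $2$ in
Theorem~\ref{th:lc} is optimal. At $n=N$ the light is thermal in the limit, and
the linear entropy tends to $2q/(1+q)>0$. For $\Delta=3$ we have
$q=(7-3\sqrt5)/2$, and by \eqref{eq:Fwin} the statistics changes between $n=N$
and $n=N+1$.

\subsection{The critical window}

Let $\chi\ge0$ be the normalised ground state on $L^2(0,\infty)$ of
\begin{equation}\label{eq:quartic}
-\partial_xx\partial_x+\frac{d^2}{4x}+sx+x^2 ,
\end{equation}
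with $\chi=O(x^{d/2})$ at the origin. For $x=|\mathbf r|^2$, this is the planar
quartic oscillator $-\frac14\nabla^2+s|\mathbf r|^2+|\mathbf r|^4$ at angular
momentum $d$. A one-dimensional quartic oscillator plays the analogous role at
the superradiant transition of the Dicke model~\cite{VD}.

\begin{theorem}\label{th:tip}
Fix $d$, and let $N\to\infty$ with $N^{2/3}(\Delta-2)\to s\in\mathbb R$. Then
$k/N^{1/3}$ converges, with all its moments, to a variable $x$ of density
$\chi^2$. Consequently
\[
F\sim N^{1/3}\,\frac{\operatorname{Var}x}{\braket x},\qquad
S=\tfrac13\ln N-\int_0^\infty\chi^2\ln\chi^2\,dx+o(1).
\]
\end{theorem}

\begin{proof}
Let $\delta=N^{-1/3}$, and use choice \eqref{eq:I} with $z=\sqrt L$ and
$\varphi_0=1$. Then
\begin{gather*}
\varphi_j^2=\binom{j+d}{d}\prod_{i<j}\Big(1-\frac iL\Big),\\
\frac{W_j}{\sqrt L}+d+1
=\Big(\frac\kappa{\sqrt L}-2\Big)j+\frac{j(j+1+d)}{L}=\delta\,P_N(j\delta),
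\end{gather*}
where $P_N$ is a quadratic polynomial whose coefficients tend to those of
$sx+x^2$. For $j=O(1/\delta)$ the product in $\varphi_j^2$ tends to one. Set
$\varepsilon_N=(E_0/\sqrt L+d+1)/\delta$.

Insert in \eqref{eq:form} a fixed smooth, compactly supported function of
$j\delta$. This shows that $\varepsilon_N$ is bounded above. Dropping the first
sum of \eqref{eq:form} for the true ground state gives
$\sum_jp_jP_N(j\delta)\le\varepsilon_N$. Hence $\varepsilon_N$ is bounded, and
the laws of $j\delta$ are tight. Pass to a subsequence with
$\varepsilon_N\to\varepsilon$.

Normalise $f\propto\psi/\varphi$ by $f_0=1$. Equation \eqref{eq:flux} becomes
\[
\Big(1-\frac iL\Big)(i+1+d)\,\varphi_i^2\,(f_{i+1}-f_i)
=\delta\sum_{j\le i}[P_N(j\delta)-\varepsilon_N]\,\varphi_j^2f_j .
\]
On a bounded range of $i\delta$ we have $\varphi_j^2\le2\varphi_i^2$ for
$j\le i$ and large $N$. So $|f_{i+1}-f_i|\le C\delta\max_{j\le i}f_j$. By
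Gronwall's inequality and the Arzel\`a-Ascoli theorem, a further subsequence
converges locally uniformly, as a function of $x=j\delta$, to some $f\ge0$ with
\[
f(0)=1,\qquad x^{d+1}f'(x)=\int_0^x(st+t^2-\varepsilon)\,t^df(t)\,dt .
\]
Thus $x^{d/2}f$ is a regular solution of the eigenvalue equation of
\eqref{eq:quartic}. By tightness it is square integrable, and its normalised
square is the limit density of $j\delta$. A nonnegative eigenfunction must be
the ground state, so every subsequence has the limit $\chi^2$.
Lemma~\ref{lem:up} gives the remaining claims.
\end{proof}

If $n$ is fixed, $h/\sqrt N$ converges to the Hamiltonian of a spin $n/2$ in a
tilted field. The photon law is then the familiar binomial, with probability
$\frac12(1-\Delta/\sqrt{\Delta^2+4})$. At fixed $\Delta$, every sequence of
manifolds has a subsequence covered by this case, by Theorem~\ref{th:lim} or by
Theorem~\ref{th:tip}. The list of limit laws is therefore complete.

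\subsection{Poisson boundary and scaling law}

We now fix $\Delta$ and let the density tend to $\rho_{\rm ex}>-1/2$. We exclude
$\rho_{\rm ex}=1/2$ when $\Delta\ge2$, so that Theorem~\ref{th:lim}(a) applies.

\begin{corollary}\label{cor:F}
The Fano factor converges to
\begin{equation}\label{eq:F}
F=\Big(3-\frac{2\Delta}\zeta+\frac1{\zeta^4}\Big)^{-1/2},
\end{equation}
where $\zeta$ is the unique solution of
\begin{equation}\label{eq:rho}
\rho_{\rm ex}=\tfrac14\big[\zeta^{-2}+(\Delta-\zeta)(3\zeta-\Delta)\big],
\qquad\zeta>0,\quad|\zeta(\Delta-\zeta)|<1 .
\end{equation}
Let $\Delta_*=\frac43(\frac32)^{1/4}\approx1.476$. For $\Delta\le\Delta_*$ we
have $F\le1$ at every density. For $\Delta>\Delta_*$, let $\zeta_1<\zeta_2$ be
the positive roots of $\zeta+1/(2\zeta^3)=\Delta$, and put
\[
\rho_i=\frac1{2\zeta_i^2}-\frac1{16\zeta_i^6}.
\]
Then $F>1$ exactly when
\[
\rho_2<\rho_{\rm ex}<\rho_1\quad(\Delta<3/\sqrt2),\qquad
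\rho_2<\rho_{\rm ex}<\tfrac12\quad(\Delta\ge3/\sqrt2).
\]
For every $\Delta>2$, $F(\frac12^-)-F(\frac12^+)=1$.
\end{corollary}

\begin{proof}
Let $(U,V)=(u,v)$ for $n\le N$, and $(U,V)=(v,u)$ for $n>N$. Equations
\eqref{eq:uvw} become
\[
U+V-w=\kappa,\qquad U(V+w)=N+1,\qquad V(U+w)=n+1 .
\]
The products $X,Y,M$ and $\kappa^2$ are $O(N)$, so $U,V,w=O(\sqrt N)$. Any limit
point of $(U,V,w)/\sqrt N$ has the form $(\zeta,\bar V,\bar w)$ with
\[
\bar V+\bar w=1/\zeta,\qquad\bar V-\bar w=\Delta-\zeta,\qquad
\bar V(\zeta+\bar w)=\rho_{\rm ex}+\tfrac12 .
\]
All three are positive, since $\bar w=0$ would force the excluded case. These
conditions are \eqref{eq:rho}. They also give
$\Omega^2/N\to3\zeta^2-2\Delta\zeta+\zeta^{-2}$, and $F\sim U/\Omega$ yields
\eqref{eq:F}.

The admissible set is $0<\zeta<(\Delta+\sqrt{\Delta^2+4})/2$, with
$[\zeta_-,\zeta_+]$ removed when $\Delta\ge2$. On it
$d\rho_{\rm ex}/d\zeta=-\zeta/(2F^2)<0$, and $\rho_{\rm ex}=1/2$ at both
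$\zeta_\pm$. So the solution is unique.

By \eqref{eq:F}, $F>1$ is equivalent to $\Delta>\zeta+1/(2\zeta^3)$. The minimum
of the right side is $\Delta_*$, attained at $\zeta^4=3/2$. At a root we have
$\zeta(\Delta-\zeta)=1/(2\zeta^2)$, so \eqref{eq:rho} gives $\rho_i$, and the
root is admissible exactly when $\zeta>1/\sqrt2$. This always holds for
$\zeta_2$. It holds for $\zeta_1$ exactly when $\Delta<3/\sqrt2$; otherwise
$\zeta_1\in[\zeta_-,\zeta_+]$. Finally, \eqref{eq:F} equals
$\zeta_\pm/(\zeta_+-\zeta_-)$ at $\zeta_\pm$, and these two values differ by one.
\end{proof}

For $\Delta=3$ the corollary gives $\rho_2\approx0.05617$, close to the
finite-size value $0.05703$ of Ref.~\cite{RV}. At large density it gives
$F\sim1/(4\rho_{\rm ex})$, which explains the strongly sub-Poissonian light
found there.

The abrupt change of statistics at saturation is not common to all $\Delta>2$.
For $2<\Delta<3/\sqrt2$ the light is super-Poissonian on both sides of the
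jump. Also, $\rho_2\to0$ as $\Delta\to\infty$. The half-filling condition in
Theorem~\ref{th:lc} therefore cannot be extended to any larger density.

The same solution corrects the scaling law of Ref.~\cite{RV}, according to
which the fraction of excitations held by the emitters becomes independent of
the density as $N\to\infty$. That fraction is asymptotic to $M/n$, so
\begin{equation}
\frac{\braket{J_z}+N/2}{n}\to\frac{2\zeta^2}{3\zeta^2-\Delta\zeta+1}.
\end{equation}
At $\Delta=0$ it tends to $1/2$ as $\rho_{\rm ex}\to-1/2$. It equals
$1-1/\sqrt3$ at $\rho_{\rm ex}=0$ and $1/3$ at $\rho_{\rm ex}=1/2$. A single
curve is obtained only in the dilute limit.

\begin{corollary}\label{cor:proj}
In the same limit, let $\varphi$ be the normalised projected coherent state
\eqref{eq:II}, with any choice of $z=z(N)$. Then
\[
\limsup\braket{\varphi,\psi}^2\le
\lim\frac{2\sqrt{\Omega\Sigma}}{\Omega+\Sigma}<1 .
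\]
\end{corollary}

\begin{proof}
The ratio of successive probabilities is
$r_0(x)=(\ell-x)/[z^2x(x+d)]$. On ranges $x-X=O(\sigma)$,
\[
-(\ln r_0)'\sim\frac1M+\frac1X+\frac1Y=\frac{\Sigma}{\Omega\sigma^2}.
\]
Pass to a subsequence on which $\sigma\ln r_0(X)$ converges in
$[-\infty,\infty]$. If the limit is infinite, $\varphi^2$ has vanishing mass on
these ranges, and the overlap tends to zero. Otherwise $\varphi^2$ is
asymptotically Gaussian with variance $\sigma^2\Omega/\Sigma$, as in the proof
of Theorem~\ref{th:lim}. The overlap of the two Gaussians is largest when their
centres coincide, and this gives the stated value. It is less than one because
$(\Sigma^2-\Omega^2)/N=4M/N$ has a positive limit.
\end{proof}

The ceiling is about $0.9974$ at $\Delta=0$ and $\rho_{\rm ex}=1/2$, in line
with the high fidelities reported in Ref.~\cite{Cast2}. It tends to zero on
approaching the critical point. At each of these densities, the infidelity of
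\eqref{eq:state} is $O(1/N)$.

\section{Conclusions}

One closed-form state approximates the lowest state of every Tavis-Cummings
manifold outside the window $n-N=O(1)$, $\Delta-2=O(N^{-2/3})$. Inside the
window, the photon number follows a planar quartic oscillator. The entanglement
entropy is $\frac12\ln N+O(1)$ at generic density, $\frac13\ln N+O(1)$ at the
critical point, and bounded at saturation for $\Delta>2$.

The photon statistics has three distinct thresholds in the detuning.
Super-Poissonian light appears at $\frac43(\frac32)^{1/4}$. The Fano factor
acquires a unit jump at $2$. That jump crosses the Poisson value only beyond
$3/\sqrt2$.

We have not computed the constant in Theorem~\ref{th:main}, and the proofs use
identical emitters. An explicit constant and an extension to inhomogeneous
broadening remain open.

\end{document}
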